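# Exact Tail Bounds for the Decay Rates of Diffusion in Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplacian eigenvalues of a network are the decay rates of its diffusion modes. Talebi recently bounded the fraction of these rates above or below a threshold $k$, using only the mean node strength $\mu$ and the maximum node strength $a$. This paper solves the problem for the fast modes exactly, for every threshold and every number of nodes. For $k>a$, the largest possible fraction of eigenvalues at least $k$ is $\min\{\mu/k,\;1-1/\lfloor k/(k-a)\rfloor\}$. The second term is a staircase with infinitely many steps. It comes from a new eigenvalue inequality, proved with Tverberg's theorem, which also extends the McDonald–Neumann inequality for $5\times5$ symmetric nonnegative matrices to all orders. For the slow modes, the largest possible fraction of eigenvalues at most $k$ is $1-(\mu-k)/[2(a-k)]$ when $0<k<\mu$ and $k\le a/3$.

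## I. Introduction

Linear diffusion is the basic model of transport on a network [1, 2]. If nodes $i$ and $j$ are joined with weight $w_{ij}$, the diffusing quantity obeys

$$
\frac{dx_i}{dt}=D\sum_{j}w_{ij}(x_j-x_i),\qquad\text{that is,}\qquad \frac{d\mathbf x}{dt}=-D\mathcal L\mathbf x .\tag{1}
$$

An eigenvector of the Laplacian $\mathcal L$ with eigenvalue $\lambda$ decays as $e^{-D\lambda t}$. The smallest nonzero eigenvalue governs late times, while earlier times involve the whole spectrum. It is therefore useful to know how many modes can be fast or slow without diagonalizing $\mathcal L$.

Talebi [3] studied this question in terms of the strengths $a_i=\sum_jw_{ij}$, their mean $\mu$ and their maximum $a$. The spectrum has mean $\mu$ and lies in $[0,2a]$. From the Bhatia–Davis and Cantelli inequalities, Ref. [3] bounds $\Pr(\lambda\ge k)$ for $k\ge\mu$, and $\Pr(\lambda\le k)$ for $k\le\mu$, by

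$$
C(k)=\frac{\mu(2a-\mu)}{\mu(2a-\mu)+(k-\mu)^2}.\tag{2}
$$

It concludes that a network is "less diffusive", meaning $\Pr(\lambda\ge a)\le1/2$, when $\mu\le(1-1/\sqrt2)a\approx0.2929a$.

A first improvement is elementary. Markov's inequality for $\lambda$ and for $2a-\lambda$ gives

$$
\Pr(\lambda\ge k)\le\frac{\mu}{k},\qquad \Pr(\lambda\le k)\le1-\frac{\mu-k}{2a-k}.\tag{3}
$$

These bounds are smaller than $C(k)$ for $\mu<k<2a$ and $0<k<\mu$, respectively. They are optimal for arbitrary distributions on $[0,2a]$ with mean $\mu$. However, most such distributions are not spectra of networks. This paper finds the optimal bounds for networks: at all thresholds for the upper tail (Theorem 2), and for $k\le a/3$ for the lower tail (Theorem 3).

Much earlier work on Laplacians bounds sums of eigenvalues at one end of the spectrum [4–6]. The results closest to the present ones concern symmetric nonnegative matrices, such as $aI-\mathcal L$. Write their eigenvalues as $\alpha_1\ge\dots\ge\alpha_N$. For $N=5$, McDonald and Neumann [7] and Loewy and McDonald [8] proved $\alpha_1+\alpha_3+\alpha_4\ge0$. For general $N$, Ding, Hu, Liu and Zhou [9], whose work strengthens a counting result of Buhai et al. [10], used Dold's theorem to prove

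$$
\alpha_{N+1-j}\ge-\sqrt{\alpha_1(\alpha_1+\alpha_j)/2}.\tag{4}
$$

With $j=\lceil N/2\rceil$, Eq. (4) implies that at most half of the Laplacian eigenvalues exceed $3a/2$. This is one step of the staircase found below. Equation (4) holds automatically when no Laplacian eigenvalue exceeds $3a/2$, so it does not give the infinitely many steps between $a$ and $3a/2$.

The closest relative of the lower-tail result is again of order five. Loewy and Spector [11] proved that $\alpha_3$ is at most the trace whenever the trace is at least $\alpha_1/2$, and Ref. [12] excludes further spectra.

## II. Model

A network has $N$ nodes and symmetric weights $w_{ij}=w_{ji}\ge0$, with $w_{ii}=0$. Its Laplacian has entries $\mathcal L_{ii}=a_i$ and $\mathcal L_{ij}=-w_{ij}$, so that

$$
\mathbf x^T\mathcal L\mathbf x=\sum_{i<j}w_{ij}(x_i-x_j)^2 .\tag{5}
$$

The eigenvalues are $0=\lambda_1\le\dots\le\lambda_N$, and their sum is $\sum_ia_i$. By Eq. (5), increasing a weight never decreases an eigenvalue.

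Let $n_{\ge k}$, $n_{>k}$ and $n_{<k}$ count eigenvalues with multiplicity. Probabilities refer to a uniformly chosen eigenvalue, so $\Pr(\lambda\ge k)=n_{\ge k}/N$. For $0<\mu\le a$, the symbol $\Pr_{\max}$ denotes the supremum over networks of any size with mean strength $\mu$ and maximum strength $a$.

For real symmetric matrices, $n_+(X)$ is the number of positive eigenvalues, and $X\succeq Y$ means that $X-Y$ is positive semidefinite. Besides Perron's theorem, the analysis uses four classical facts. The first two can be found in Ref. [13].

* **Inertia.** If $X\succeq Y$, or if $Y$ is a principal submatrix of $X$, then $n_+(X)\ge n_+(Y)$. Congruence preserves $n_+$. In particular, for invertible $B$,
$$n_+\begin{pmatrix}B&E^T\\E&F\end{pmatrix}=n_+(B)+n_+(F-EB^{-1}E^T).$$
* **Ky Fan's principle.** Let $M$ be symmetric with eigenvalues $\lambda_1\le\dots\le\lambda_N$. If $u_1,\dots,u_m$ are orthonormal and orthogonal to the first $r$ eigenvectors, then $\sum_ju_j^TMu_j\ge\lambda_{r+1}+\dots+\lambda_{r+m}$.
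* **Cantelli's inequality.** If $\mathbb EX>0$, then $\Pr(X>0)\ge(\mathbb EX)^2/[(\mathbb EX)^2+\operatorname{Var}X]$.
* **Tverberg's theorem** [14]. Any $m(d+1)+1$ points of $\mathbb R^d$, not necessarily distinct, can be divided into $m+1$ groups whose convex hulls have a common point. The case $d=0$ is trivial.

## III. Analysis

**The first step** is an inequality for eigenvalues in the interior of the spectrum. The proof uses Tverberg's theorem to produce vectors with disjoint supports on which several prescribed quantities agree. Knill, Laflamme and Viola [15] used this device to construct quantum codes.

**Theorem 1.** *Let $M$ be a real symmetric $N\times N$ matrix with nonpositive off-diagonal entries. Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues and $b_1\le\dots\le b_N$ its diagonal entries. If $m,r\ge1$ are integers with $mr+1\le N$, then*

$$
\lambda_1+\sum_{j=1}^{m}\lambda_{r+j}\;\le\;\sum_{j=0}^{m}b_{mr+1-j}.\tag{6}
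$$

*Proof.* The indices are in range, since $r+m\le mr+1$. Label the rows so that $M_{ii}=b_i$. By continuity, we may assume that all off-diagonal entries are strictly negative. Let $v_1,\dots,v_N$ be orthonormal eigenvectors. By Perron's theorem, $v_1$ can be taken strictly positive.

Consider the points

$$
p_i=\frac{(v_2(i),\dots,v_r(i))}{v_1(i)}\in\mathbb R^{r-1},\qquad 1\le i\le mr+1 .
$$

Tverberg's theorem gives a partition $S_0,\dots,S_m$ of these indices, a point $p$, and numbers $t_i\ge0$ such that

$$
\sum_{i\in S_\ell}t_i=1,\qquad\sum_{i\in S_\ell}t_ip_i=p\qquad(0\le\ell\le m).
$$

Define $f_\ell(i)=t_i/v_1(i)$ for $i\in S_\ell$, and $f_\ell(i)=0$ otherwise. The vectors $f_\ell$ are nonzero and nonnegative, and they have disjoint supports. They therefore form an orthogonal basis of a space $U$ of dimension $m+1$. Moreover,

$$
(v_1^Tf_\ell,\dots,v_r^Tf_\ell)=(1,p)\quad\text{for every }\ell .
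$$

Hence the $m$-dimensional space $U_0$ spanned by the differences $f_\ell-f_0$ is orthogonal to $v_1,\dots,v_r$.

We estimate the trace of the compression of $M$ to $U$ in two ways. Since $f_\ell\ge0$ and the off-diagonal entries of $M$ are nonpositive, the trace is

$$
\sum_{\ell=0}^m\frac{f_\ell^TMf_\ell}{f_\ell^Tf_\ell}\le\sum_{\ell=0}^m\max_{i\in S_\ell}b_i\le\sum_{j=0}^mb_{mr+1-j}.
$$

Alternatively, extend an orthonormal basis of $U_0$ by one vector to an orthonormal basis of $U$. The first $m$ vectors contribute at least $\lambda_{r+1}+\dots+\lambda_{r+m}$ by Ky Fan's principle. The last contributes at least $\lambda_1$. ∎

Applying Theorem 1 to the negative of a nonnegative matrix gives the following result.

**Corollary 1.** *If a symmetric nonnegative matrix has order $N\ge mr+1$ and eigenvalues $\alpha_1\ge\dots\ge\alpha_N$, then*

$$
\alpha_1+\alpha_{r+1}+\dots+\alpha_{r+m}\ge0 .\tag{7}
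$$

For $N=mr+1$, the case $m=1$ is the Perron inequality and the case $r=1$ is nonnegativity of the trace. The case $m=r=2$ is the McDonald–Neumann inequality. For $m,r\ge2$, the order cannot be lowered to $mr$: the adjacency matrix of $r$ disjoint cliques of size $m$ makes the left side equal to $-1$.

**The second step** determines the largest possible number of fast modes. Put

$$
q=\left\lfloor\frac{k}{k-a}\right\rfloor\quad\text{for }k>a .\tag{8}
$$

For $k\le a$, put $q=\infty$ and read $\lceil N/q\rceil$ as $1$.

**Theorem 2.** *Let $0<\mu\le a$ and $k>0$.*

*(i) Among networks with $N$ nodes, mean strength at most $\mu$ and maximum strength at most $a$, the maximum of $n_{\ge k}$ is exactly*

$$
T=\min\left\{\left\lfloor\frac{N\mu}{k}\right\rfloor,\;N-\left\lceil\frac Nq\right\rceil\right\}.\tag{9}
$$

*(ii) If $N\mu\ge3a$, some network with $N$ nodes, mean strength exactly $\mu$ and maximum strength exactly $a$ has $n_{\ge k}\ge T-\lceil3a/k\rceil$. It can be chosen connected if $k\le a$ or if $k/(k-a)$ is not an integer.*

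*Consequently,*

$$
\Pr\nolimits_{\max}(\lambda\ge k)=\min\left\{\frac\mu k,\;1-\frac1q\right\}.\tag{10}
$$

*Proof.* (i) The trace gives $kn_{\ge k}\le N\mu$. Let $r=n_{<k}$. Then $r\ge1$, because $\lambda_1=0$. This proves $n_{\ge k}\le T$ when $k\le a$.

Now let $k>a$, and suppose that $N\ge qr+1$. Theorem 1 with $m=q$ gives

$$
qk\le\lambda_{r+1}+\dots+\lambda_{r+q}\le(q+1)a .
$$

This rearranges to $q+1\le k/(k-a)$, which contradicts Eq. (8). Hence $r\ge\lceil N/q\rceil$, and again $n_{\ge k}\le T$.

For the converse, take any integer $0\le n\le T$. Since $N-n\ge\lceil N/q\rceil$, the nodes can be divided into $N-n$ nonempty groups of size at most $q$. Make each group of size $s$ a clique with weights $k/s$. Its spectrum consists of one zero and $s-1$ copies of $k$, and its strengths are

$$
k(1-1/s)\le a .\tag{11}
$$

The whole network has $n_{\ge k}=n$ and total strength $kn\le N\mu$. The choice $n=T$ proves (i).

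(ii) Use the same construction with

$$
n=\min\{\lfloor(N\mu-3a)/k\rfloor,\;N-\lceil N/q\rceil\}\ge T-\lceil3a/k\rceil ,
$$

and call its strengths $a_i^0$. Put $\delta_1=a-a_1^0$ and $\delta_i=\tau(a-a_i^0)$ for $i\ge2$. The sum $\sum_i(a_i^0+\delta_i)$ is less than $N\mu$ at $\tau=0$ and equals $Na$ at $\tau=1$. Choose $\tau\in(0,1]$ so that it equals $N\mu$. Then $0\le\delta_i\le a$ and $\sum_i\delta_i\ge3a$. It remains to raise each strength $a_i^0$ by $\delta_i$.

Let $\eta=\min\{a/N,\delta_1,\dots,\delta_N\}$. Form a circle from consecutive arcs of lengths $\delta_i-\eta$. Its circumference is at least $2a$, so no arc overlaps its own antipodal image in positive length. For $i\ne j$, increase $w_{ij}$ by $\eta/(N-1)$ plus the length of the part of arc $i$ that is antipodal to arc $j$.

These increments are symmetric, raise strength $i$ by exactly $\delta_i$, and lower no eigenvalue. The resulting network has mean strength $\mu$ and maximum strength $a$. If $k\le a$ or $k/(k-a)$ is not an integer, Eq. (11) is strict. Then $\eta>0$, and the network is connected.

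Finally, $T/N$ never exceeds the right side of Eq. (10), and it tends to that value as $N\to\infty$. ∎

The second term in Eq. (10) is constant on each interval $a(q+1)/q<k\le aq/(q-1)$. Thus, in every network, at most $1/2$ of the eigenvalues exceed $3a/2$, at most $2/3$ exceed $4a/3$, at most $3/4$ exceed $5a/4$, and so on. The $q$th step improves on Markov's inequality at some threshold exactly when $\mu>(1-q^{-2})a$. For $\mu=a$, the improvement is strict at every $k>a$ other than the jump points.

Equation (10) also settles when a network must be less diffusive, at any threshold.

**Corollary 2.** *Every network with mean strength $\mu$ and maximum strength $a$ satisfies $\Pr(\lambda\ge k)\le1/2$ if and only if $\mu\le k/2$ or $k>3a/2$.*

For $k=a$, the constant $0.2929$ of Ref. [3] becomes $1/2$. No larger constant works, even for connected networks.

Theorem 1 remains informative when a few hubs make $a$ very large. For all $k>0$ and all integers $m\ge1$,

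$$
n_{<k}\ge\frac1m\,\#\left\{i:\ a_i<\frac{m}{m+1}k\right\}.\tag{12}
$$

Indeed, let $r=n_{<k}$. If at least $mr+1$ nodes were counted on the right, the left side of Eq. (6) would be at least $mk$ and its right side would be less than $mk$.

Theorem 1 also applies to the normalized Laplacian of a network without isolated nodes, whose diagonal entries are $1$. Taking $m=\lceil N/r\rceil-1$ shows that its eigenvalues $\nu_1\le\dots\le\nu_N$ satisfy

$$
\nu_{r+1}\le\frac{\lceil N/r\rceil}{\lceil N/r\rceil-1}\qquad(1\le r<N).\tag{13}
$$

For $r\le N/2$, equality holds for $r$ disjoint cliques whose sizes differ by at most one. The case $r=1$ is the classical bound $\nu_2\le N/(N-1)$ [16].

The staircase fails for directed networks, even when the spectrum is real. Let $A$ be the $5\times5$ matrix with ones on the superdiagonal, $A_{21}=34$, last row $(888,6,92,27,0)$, and zeros elsewhere. Its characteristic polynomial is $(x-7)(x-5)(x+4)^3$. This spectrum comes from a well-known family of test cases for nonnegative matrices [17]. The vector $v=(1,7,15,105,735)^T$ satisfies $Av=7v$, so the weights $w_{ij}=A_{ij}v_j/v_i$ give every node strength $7$. The Laplacian eigenvalues are $0,2,11,11,11$, and three of the five exceed $3a/2$.

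**The final step** treats the slow modes. Write $y_+=\max\{y,0\}$.

**Theorem 3.** *If all strengths are at most $a$ and $0<k\le a/3$, then*

$$
n_{>k}\ge\sum_{i=1}^N\frac{(a_i-k)_+}{2(a-k)} .\tag{14}
$$

*If also $k<\mu\le a$, then*

$$
\Pr\nolimits_{\max}(\lambda\le k)=1-\frac{\mu-k}{2(a-k)},\tag{15}
$$

*and this value is approached by connected networks.*

The proof first eliminates strongly coupled pairs of nodes, each of which supplies one eigenvalue above $k$. The remaining couplings are weak enough for a moment estimate at each node.

*Proof.* Rescale so that $a=1$. Put $\theta=1-k$, $d_i=a_i-k$ and $V=\{i:d_i>0\}$. Let $M$ be the principal submatrix of $\mathcal L-kI$ on $V$. For Eq. (14), it suffices to show that $n_+(M)\ge\sum_{i\in V}d_i/(2\theta)$.

*Pairing.* Repeatedly pair the two unpaired nodes of $V$ that are joined by the largest weight, as long as that weight is at least $1/3$. Let $H$ be the set of paired nodes, and let $R=V\setminus H$. For $j\in H$, denote its partner by $j'$ and put

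$$
w_j=w_{jj'},\qquad c_j=\sum_{u\in R}w_{uj},\qquad\beta_j=w_j+\sqrt{c_jc_{j'}} .
$$

For $u,v\in R$ and $j\in H$, the construction gives

$$
w_{uv}<\tfrac13\le w_j,\qquad w_{uj}\le w_j,\qquad c_j\le1-w_j .\tag{16}
$$

*Eliminating the pairs.* Let $B$ be the matrix on $H$ with $B_{jj'}=-\beta_j$ and all other entries zero. For $\mathbf x$ supported on $H$, keep in Eq. (5) only the edges inside pairs and the edges from $H$ to $R$. This gives

$$
\mathbf x^T(M_{HH}-B)\mathbf x\ge\sum_{\{j,j'\}}\Big[(w_j-k)(x_j^2+x_{j'}^2)+\big(\sqrt{c_j}\,x_j+\sqrt{c_{j'}}\,x_{j'}\big)^2\Big]\ge0,
$$

because $w_j\ge1/3\ge k$. Replacing the block $M_{HH}$ by $B$ therefore cannot increase $n_+$.

The matrix $B$ is invertible and has $|H|/2$ positive eigenvalues. Its Schur complement is $M_{RR}+Z$, where

$$
Z_{uv}=\sum_{j\in H}\frac{w_{uj}w_{vj'}}{\beta_j}\ge0 .
$$

Discard the nonnegative diagonal of $Z$. This leaves a matrix $K\preceq M_{RR}+Z$ with $K_{uu}=d_u$ and $K_{uv}=Z_{uv}-w_{uv}$ for $u\ne v$. Thus

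$$
n_+(M)\ge|H|/2+n_+(K).
$$

Since $d_j\le\theta$, we have $|H|/2\ge\sum_{j\in H}d_j/(2\theta)$. It remains to prove

$$
n_+(K)\ge\sum_{u\in R}\frac{d_u}{2\theta}.\tag{17}
$$

*Two estimates for $K$.* We claim that

$$
K\preceq\operatorname{diag}(2a_u-k),\qquad\sum_{v\in R\setminus\{u\}}K_{uv}^2\le\frac{16}{45}\,a_u .\tag{18}
$$

Put $h_u=\sum_{j\in H}w_{uj}$. For a vector $\mathbf x$ on $R$, let $y_j=\sum_uw_{uj}x_u$ and $e_j=\sum_uw_{uj}x_u^2$. The Cauchy–Schwarz inequality gives $y_j^2\le c_je_j$. Since $\beta_j\ge\sqrt{c_jc_{j'}}$,

$$
\mathbf x^TZ\mathbf x=\sum_{\{j,j'\}}\frac{2y_jy_{j'}}{\beta_j}\le\sum_{\{j,j'\}}2\sqrt{e_je_{j'}}\le\sum_{j\in H}e_j=\sum_{u\in R}h_ux_u^2 .
$$

Diagonal dominance gives $M_{RR}\preceq\operatorname{diag}(d_u+a_u-h_u)$. Adding these two bounds proves the first estimate.

For the second, note that $K_{uv}^2\le w_{uv}^2+Z_{uv}^2$ for $u\ne v$, because $w_{uv}$ and $Z_{uv}$ are nonnegative. By Eq. (16),

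$$
\sum_{v\in R}w_{uv}^2\le\tfrac13(a_u-h_u)\le\tfrac{16}{45}(a_u-h_u).
$$

The Cauchy–Schwarz inequality and $\sum_{j\in H}w_{vj'}\le1$ give

$$
\sum_{v\in R}Z_{uv}^2\le\sum_{v\in R}\sum_{j\in H}\frac{w_{uj}^2w_{vj'}}{\beta_j^2}=\sum_{j\in H}w_{uj}\frac{z_j^2}{\beta_j^2},\qquad z_j=\sqrt{w_{uj}c_{j'}} .
$$

By Eq. (16), $z_j^2\le w_j(1-w_j)\le2w_j^2$. Also $z_j^2\le c_jc_{j'}$. Hence $\beta_j\ge(1+1/\sqrt2)z_j$, and

$$
\frac{z_j^2}{\beta_j^2}\le\frac1{3/2+\sqrt2}<\frac{16}{45}.
$$

So $\sum_vZ_{uv}^2\le\frac{16}{45}h_u$, which completes the proof of Eq. (18).

*Counting node by node.* Put $s_u=\max\{2a_u-k,\,2\theta\}$ and $\widetilde K_{uv}=K_{uv}/\sqrt{s_us_v}$. Then $n_+(\widetilde K)=n_+(K)$, and $\widetilde K\preceq I$ by Eq. (18). Since $k\le1/3$,

$$
\frac{s_u}{s_v}\le\frac{2-k}{2-2k}\le\frac54 .
$$

Let $\phi_\ell$ be orthonormal eigenvectors of $\widetilde K$, with eigenvalues $\kappa_\ell$. For $u\in R$, let $X_u$ take the value $\kappa_\ell$ with probability $\phi_\ell(u)^2$. Then $n_+(K)=\sum_u\Pr(X_u>0)$. Moreover,

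$$
X_u\le1,\qquad\mathbb EX_u=\frac{d_u}{s_u},\qquad\operatorname{Var}X_u=\sum_{v\ne u}\frac{K_{uv}^2}{s_us_v}\le\frac{4a_u}{9s_u^2}.
$$

If $s_u=2\theta$, then $X_u\le1$ gives $\Pr(X_u>0)\ge\mathbb EX_u=d_u/(2\theta)$.

Otherwise $2a_u-k>2\theta$, so $0\le1-a_u<k/2\le1/6$. Since $\theta\ge2/3$,

$$
d_u(2\theta-d_u)=\theta^2-(1-a_u)^2\ge\tfrac49-\tfrac49(1-a_u)=\tfrac49a_u .
$$

Cantelli's inequality now gives

$$
\Pr(X_u>0)\ge\frac{d_u^2}{d_u^2+4a_u/9}\ge\frac{d_u}{2\theta}.
$$

Summing over $u$ proves Eq. (17), and hence Eq. (14).

*Sharpness.* Return to general $a$. Equation (14) gives $n_{>k}\ge N(\mu-k)/[2(a-k)]$, which is the upper bound in Eq. (15).

For the reverse bound, let $N$ be even and start from the complete network with weights $k/N$. Its Laplacian is at most $kI$, and its strengths are $k-k/N$. Put

$$
\omega=a-k+\frac kN,\qquad\Omega=\frac{N(\mu-k)+k}{2},\qquad n=\left\lceil\frac\Omega\omega\right\rceil .
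$$

Since $\mu\le a$, we have $n\le N/2$. Choose $n$ disjoint pairs of nodes. Add weight $\omega$ to $n-1$ of them and weight $\Omega-(n-1)\omega$ to the last.

The resulting network is connected and has mean strength $\mu$. Its maximum strength is $a$ once $N$ is large enough that $n\ge2$. The added Laplacian has rank $n$, so $n_{>k}\le n$. Finally, $n/N\to(\mu-k)/[2(a-k)]$. ∎

Some restriction on $k$ is necessary in Theorem 3. The Petersen graph has $\mu=a=3$, and its eigenvalues $0,2,5$ have multiplicities $1,5,4$. At $k=2a/3$ it has $\Pr(\lambda\le k)=3/5$, whereas Eq. (15) would give $1/2$.

The table evaluates the three sets of formulas at a few points.

| $\mu/a$ | Event | Ref. [3], Eq. (2) | Markov, Eq. (3) | Exact maximum |
|---|---|---|---|---|
| $1/2$ | $\lambda\ge a$ | 0.750 | 0.500 | $1/2$ |
| $1$ | $\lambda\ge1.26a$ | 0.937 | 0.794 | $3/4$ |
| $1$ | $\lambda\ge1.35a$ | 0.891 | 0.741 | $2/3$ |
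| $1$ | $\lambda\ge1.6a$ | 0.735 | 0.625 | $1/2$ |
| $1/2$ | $\lambda\le a/4$ | 0.923 | 0.857 | $5/6$ |
| $1$ | $\lambda\le a/3$ | 0.692 | 0.600 | $1/2$ |

The exact formulas also show how the maximum probability responds to a change of weight. By differentiating Eq. (2), Ref. [3] found a response of order one in both tails when the edge touches the strongest node. Increasing $w_{ij}$ raises $\mu$ at rate $2/N$. It raises $a$ at rate $\chi$, where $\chi=1$ if $i$ or $j$ has maximum strength and $\chi=0$ otherwise. Away from the jumps and corners of Eq. (10),

$$
\frac{\partial\Pr_{\max}(\lambda\ge k)}{\partial w_{ij}}=\begin{cases}2/(Nk),&\mu/k<1-1/q,\\0,&\mu/k>1-1/q.\end{cases}\tag{19}
$$

For $0<k<\min\{\mu,a/3\}$, Eq. (15) gives

$$
\frac{\partial\Pr_{\max}(\lambda\le k)}{\partial w_{ij}}=-\frac1{N(a-k)}+\chi\,\frac{\mu-k}{2(a-k)^2}.\tag{20}
$$

The effect of the strongest node therefore persists for the slow modes. For the fast modes it disappears, except at the jumps of the staircase.

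## IV. Conclusion

Given upper limits on the mean and maximum strengths, the largest possible number of fast diffusion modes is Eq. (9), for every threshold and every network size. It is attained by disjoint cliques. Because clique sizes are integers, the answer contains a staircase, and Theorem 1 shows that no other undirected network exceeds it. This gives the exact condition under which a network must be less diffusive. It also gives sharp bounds for the normalized Laplacian and new constraints on the spectra of symmetric nonnegative matrices.

For slow modes with $k\le a/3$, the asymptotically extremal networks consist of strongly coupled pairs in a weak uniform background. All the bounds can be evaluated from the node strengths alone.

The lower tail for $a/3<k<\mu$ is not determined here. In that range, the construction in Theorem 3 and Eq. (3) place $\Pr_{\max}(\lambda\le k)$ between $1-(\mu-k)/(2a-2k)$ and $1-(\mu-k)/(2a-k)$. The Petersen graph shows that the first value is not always the answer. The corresponding extremal problem for directed networks is also left open.
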